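\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ov}{\overline}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}

\title{Shifted powers in the Pell sequence via $\Q$-curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett, Dahmen, Mignotte and Siksek showed that $x^{2n}\pm 6x^n+1=8y^2$ is
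insoluble in integers with $x,n>1$. Their proof combines linear forms in
logarithms, Hilbert modular forms, Thue equations and over two thousand hours of
computation. We give a short proof, based on a Frey $\Q$-curve for which the
solution $x=1$ has complex multiplication. A single argument treats all prime
exponents $p\ge5$, so no bound for the exponent and no sieve is required.
Apart from one entry in Cremona's tables, used for $p=3$, every calculation can
be done by hand.
\end{abstract}
\maketitle

%------------------------------------------
\section{Introduction}
%------------------------------------------

By work of Shorey and Stewart \cite{ShSt}, a binary recurrence sequence contains,
under mild hypotheses, only finitely many terms $x^n+c$ with $c$ fixed and
$|x|,n>1$. The resulting bounds are effective, but much too large to list these
terms. Bennett, Dahmen, Mignotte and Siksek \cite{BDMS} settled one such problem
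for the Pell sequence, which had arisen in the study of integral points on
congruent number curves \cite{Be}. Our aim is a simpler proof of their result.

\begin{thm}[Bennett, Dahmen, Mignotte and Siksek]\label{main}
There are no positive integers $x$, $y$, $n$ with $x,n>1$ and
\[
x^{2n}\pm 6x^n+1=8y^2 .
\]
\end{thm}

The obstacle is that $x=1$ is a solution for every $n$. In \cite{BDMS}, theorems of
Matveev, Mignotte and Laurent on linear forms in logarithms bound a prime
exponent $p$ by $2\cdot10^{10}$. Two sieves based on a Frey curve over $\Q(\sqrt2)$,
taking about $218$ and $1946$ hours, and further applications of linear forms then
exclude $p\ge19$. The remaining primes lead to Thue equations of degree up to
$34$. This method is developed further in \cite{BPS}; we know of no other proof of
Theorem \ref{main}.

We use a different Frey curve $E$. It is $8$-isogenous to its conjugate, and
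leads to a space of classical newforms all of which have complex multiplication.
Consequently Galois preserves a quadratic form on $E[p]$ up to scalars. We then
show that such a form cannot exist if $x$ has a prime factor. The two deep tools
are Serre's modularity conjecture, which replaces the Hilbert modularity and
level-lowering theorems used in \cite{BDMS}, and the theorem of Kolyvagin and
Logachev, which is not needed there.

The plan of excluding forms with complex multiplication by means of a rank zero
quotient of a modular Jacobian is due to Darmon and Merel \cite{DM}, following
Mazur \cite{Maz} and Momose, and was adapted to $\Q$-curves by Ellenberg \cite{El}.
Up to twist and isogeny, $E$ is a member of the known family of Frey curves for
$A^4-dB^2=C^p$ (see \cite{El,PV}), with $d=2$. The existing large image theorems do
not suffice for us, however. For non-split Cartan subgroups, \cite{El} requires an
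imaginary quadratic field, \cite{PV} a real one in which $2$ splits, and \cite{BD}
a curve that is semistable or has composite squarefree degree. What is new here is
the use of this curve for Theorem \ref{main}, and the argument of Sections
\ref{sec:symbols} and \ref{sec:end}. At level $8p$ the required non-vanishing of
$L$-values reduces to an exercise on polynomials over $\F_p$, and holds for every
$p\ge5$.

%------------------------------------------
\section{The Pell equation : descent to $\Q(\sqrt2)$}\label{sec:descent}
%------------------------------------------

Suppose that Theorem \ref{main} fails and put $u=\pm x^n$. Then
$(u+3)^2=8(y^2+1)$, so $z=(u+3)/4$ is an integer with $y^2-2z^2=-1$. Thus $y$ and
$z$ are odd, and $u\equiv1\pmod 8$. If $n$ is even, it follows that $u=w^2$ with
$w>1$ odd, and
\[
\Bigl(\frac{w+1}{2}\Bigr)^4+\Bigl(\frac{w-1}{2}\Bigr)^4=y^2,
\]
which Fermat showed to be impossible. Absorbing the sign into $x$, we are left with
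\begin{equation}\label{eqn:main}
x^{2p}+6x^p+1=8y^2,\qquad |x|>1,
\end{equation}
where $p$ is an odd prime and $x$, $y$ are odd integers. We choose the sign of $y$ so
that $y\equiv1\pmod4$.

Let $K=\Q(\sqrt2)$, $\epsilon=1+\sqrt2$ and $\fq=(\sqrt2)$. A bar denotes the
conjugate of an object defined over $K$, or the inverse of a character. As in
\cite{BDMS}, we consider
\[
r=\frac{x^p+1}{2}+y\sqrt2 .
\]

\begin{lem}\label{lem:descent}
We have $r\equiv\epsilon\pmod4$ and
\begin{equation}\label{eqn:r}
r\ov r=-x^p,\qquad (1+r)(1+\ov r)=2,\qquad 1-r=\ov r\,(1+r).
\end{equation}
The ideals $(r)$ and $(\ov r)$ are coprime $p$-th powers.
\end{lem}
\begin{proof}
The congruence holds because $x^p\equiv1\pmod8$, and the first identity is
\eqref{eqn:main}. Since $r+\ov r=x^p+1$, we obtain $r+\ov r+r\ov r=1$, from which the
rest follows.
\end{proof}

Until \S\ref{sub:three} we assume that $p\ge5$. We write $G_K\subset G_\Q$ for the
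absolute Galois groups, $\kappa$ for the mod $p$ cyclotomic character, and $\chi_d$
for the quadratic character of discriminant $d$. Dirichlet characters are viewed as
characters of $G_\Q$ through its action on roots of unity.

%------------------------------------------
\section{Frey curves and classical modular forms}\label{sec:frey}
%------------------------------------------

\subsection{The Frey curve}

We start from the curve
\[
F\;:\;Y^2=X(X+1)(X+r^2).
\]

\begin{lem}\label{lem:tate}
At each odd prime of $K$, the curve $F$ is semistable and the valuation of its
minimal discriminant is divisible by $p$. Its conductor exponent at $\fq$ is $6$.
\end{lem}
\begin{proof}
We have $c_4=16(1-r^2+r^4)$ and
$\Delta=16r^4(1-r^2)^2=16r^4\ov r^2(1+r)^4$. This gives the first claim, and
$\ord_\fq\Delta=12$. Since $r^2\equiv3+2\sqrt2\pmod8$, replacing $(X,Y)$ by
$(X+\sqrt2-1,\;Y+X+2+\sqrt2)$ yields a model with
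\[
[a_1,a_2,a_3,a_4,a_6]\equiv[\,2,\;5\sqrt2,\;4+2\sqrt2,\;-2\sqrt2,\;0\,]\pmod 8 .
\]
The valuations at $\fq$ are $2$, $1$, $3$, $3$ and at least $6$. By Tate's algorithm the
reduction type is $\mathrm I_2^*$, and the exponent is $12-6=6$.
\end{proof}

Let $F'$ be the twist $\epsilon Y^2=X(X+1)(X+r^2)$. By \eqref{eqn:r} and
$\epsilon\ov\epsilon=-1$, the usual $2$-isogeny with kernel $\langle(0,0)\rangle$
can be written as
\[
\mu:F'\to\ov{F'},\qquad
(X,Y)\mapsto\left(-\frac{(X+1)(X+r^2)}{(1+r)^2X},\;
\frac{\epsilon\,Y(X^2-r^2)}{(1+r)^3X^2}\right).
\]
It multiplies $dX/Y$ by $-(1+r)/\epsilon$, which has norm $-2$. Hence
$\ov\mu\mu=[-2]$. Our Frey curve is the target of the $2$-isogeny $\phi:F'\to E$ with
kernel $\langle(-1,0)\rangle$, namely
\begin{equation}\label{eqn:E}
E\;:\;\epsilon Y^2=X^3-2(r^2-2)X^2+r^4X,\qquad
j(E)=\frac{16(r^4-16r^2+16)^3}{r^8\,\ov r\,(1+r)^2}.
\end{equation}
The isogeny $\lambda=\ov\phi\,\mu\,\hat\phi:E\to\ov E$ is defined over $K$ and
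satisfies $\ov\lambda\lambda=[-8]$. Its kernel $C$ is cyclic of order $8$: as
$\ker\phi\ne\ker\mu$, the chain of three $2$-isogenies does not backtrack.

\subsection{Irreducibility}

We use the familiar device of evaluating an isogeny character at a unit (compare
\cite{FS}).

\begin{lem}\label{lem:irred}
The $G_K$-module $E[p]$ is absolutely irreducible.
\end{lem}
\begin{proof}
Since $K$ is real and $E[p]$ is a quadratic twist of $F[p]$, it is enough to show that
$F[p]$ is irreducible over $\F_p$. Suppose that it has composition factors $\theta$
and $\kappa\theta^{-1}$, and view $\theta$ as an id\`ele class character. By Lemma
\ref{lem:tate}, $\theta$ is unramified at finite primes not dividing $2p$. On inertia
at a prime $\fp\mid p$ it equals $1$ or $\kappa$, by \cite[\S\S1.11--1.12]{Se72}. Let
$\Sigma$ be the set of $\fp\mid p$ where it equals $\kappa$.

The Swan conductor of $F[p]$ at $\fq$ is $4$, so that of $\theta$ is $2$. Thus
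$\theta_\fq$ is trivial on $1+\fq^3$ but not on $1+\fq^2$, and takes the value $-1$ at
the totally positive unit $\epsilon^2=1+2\epsilon$. By reciprocity,
\[
\prod_{\fp\in\Sigma}\Norm_{\F_\fp/\F_p}(\epsilon^2)=-1 .
\]
The product is $1$ if $\Sigma$ contains none or all of the primes above $p$. So $p$
splits and some $\fp\mid p$ divides $\epsilon^2+1=2\sqrt2\,\epsilon$, which is absurd.
\end{proof}

\subsection{Level-lowering}

We need the following case of Serre's conjecture \cite{Se87}, proved in \cite{KW}.

\begin{thm}[Khare and Wintenberger]\label{thm:KW}
Let $p\ge5$ and let $\rho:G_\Q\to\mathrm{GL}_2(\ov\F_p)$ be continuous, odd,
irreducible and finite at $p$, with determinant $\chi_d\kappa$, where $p\nmid d$. Then
$\rho$ arises from a newform of weight $2$ and character $\chi_d$, whose level divides
the prime-to-$p$ conductor of $\rho$.
\end{thm}

\begin{lem}\label{lem:CM}
Every newform of weight $2$, character $\chi_8$ and level dividing $128$ has complex
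multiplication by $\Q(\sqrt{-2})$ or $\Q(i)$.
\end{lem}
\begin{proof}
The formula of Cohen and Oesterl\'e \cite{CO} gives
$\dim S_2(128,\chi_8)=192/12-16/2=8$. We fill this space with the theta series of Hecke
characters $(\alpha)\mapsto\nu(\alpha)\alpha$. The four odd characters $\nu$ of
$(\Z[\sqrt{-2}]/4)^\times$ give two newforms of level $128$, and two of level $64$ which
each occur twice. The two characters of $(\Z[i]/(1+i)^5)^\times$ with $\nu(i)=-i$ and
$\nu(5)=-1$ give two more of level $128$. These six forms are distinct, since
$(a_3,a_5)=(\pm2\sqrt{-2},0)$, $(\pm2i,0)$ and $(0,\pm4i)$ respectively.
\end{proof}

For $\sigma\in G_\Q$, define $\tilde\sigma\in\mathrm{GL}(E[p])$ by $\tilde\sigma=\sigma$
if $\sigma\in G_K$, and by $\tilde\sigma=\lambda^{-1}\circ\sigma$ otherwise. By the Weil
pairing, $\det\tilde\sigma$ is $\kappa(\sigma)$ in the first case and $\kappa(\sigma)/8$
in the second.

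\begin{prop}\label{prop:Q}
There are a non-degenerate quadratic form $Q:E[p]\to\F_p$ and a sign $\delta=\pm1$ such
that
\begin{equation}\label{eqn:Q}
Q(\tilde\sigma v)=\chi_{-4}(\sigma)\kappa(\sigma)Q(v)\cdot
\begin{cases}1&\text{if }\sigma\in G_K,\\ \delta/8&\text{if }\sigma\notin G_K.\end{cases}
\end{equation}
\end{prop}
\begin{proof}
Fix $\sqrt{-8}\in\ov\F_p$. Put $\rho(\sigma)=\tilde\sigma$ for $\sigma\in G_K$ and
$\rho(\sigma)=\sqrt{-8}\,\tilde\sigma$ otherwise. Since $\ov\lambda\lambda=[-8]$, this is
a representation of $G_\Q$ on $E[p]\otimes\ov\F_p$ (the construction is Ribet's
\cite[\S7]{Ri}). Its determinant is $\chi_8\kappa$, so it is odd. It is irreducible by
Lemma \ref{lem:irred}, and is unramified outside $2p$ and finite at $p$ by Lemma
\ref{lem:tate}.

We bound the conductor at $2$. As $\det F[p]$ is unramified at $\fq$, the two upper
ramification breaks of $F[p]$ there coincide, and so equal $2$. The character of
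$K(\sqrt\epsilon)/K$ has conductor dividing $(4)=\fq^4$, hence break at most $3$.
Therefore $E[p]$ has conductor exponent at most $2(3+1)=8$ at $\fq$. Since $K$ has
discriminant $2^3$, the induced representation $\rho\oplus(\rho\otimes\chi_8)$ has
exponent at most $8+2\cdot3=14$ at $2$. Changing the sign of $\sqrt{-8}$ exchanges the
summands, so we may suppose that $\rho$ has conductor dividing $2^7$.

By Theorem \ref{thm:KW} and Lemma \ref{lem:CM}, $\rho\cong\rho\otimes\chi_d$ with $d=-4$
or $-8$. Thus the equations
\[
\iota\,\tilde\sigma=\chi_d(\sigma)\,\tilde\sigma\,\iota\qquad(\sigma\in G_\Q)
\]
have a non-zero solution $\iota$. They are linear over $\F_p$, so we may take
$\iota\in\mathrm{End}(E[p])$. Then $\iota$ is invertible by irreducibility, and has
trace $0$ because it is conjugate to $-\iota$. The form $Q(v)=\det(v,\iota v)$, computed
in any basis, has discriminant $-4\det\iota\ne0$ and satisfies
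$Q(\tilde\sigma v)=\chi_d(\sigma)\det(\tilde\sigma)Q(v)$. This is \eqref{eqn:Q}, with
$\delta=1$ if $d=-4$ and $\delta=-1$ if $d=-8$.
\end{proof}

%------------------------------------------
\section{Modular symbols and central values}\label{sec:symbols}
%------------------------------------------

Let $\cX/\Q$ be the compactified modular curve classifying triples $(A,H,v)$, where $A$
is an elliptic curve, $H$ a cyclic subgroup of order $8$, and $v$ a point of order $p$.
It has automorphisms
\[
\langle j\rangle(A,H,v)=(A,H,jv)\quad(j\in\F_p^\times),\qquad
W(A,H,v)=(A/H,\,A[8]/H,\,v+H).
\]
To $\tau$ in the upper half-plane we attach
\[
\bigl(\CC/(\Z+\Z\tau),\,\langle1/8\rangle,\,\tau/p\bigr)\cong
\bigl(\CC^\times/q^{p\Z},\,\mu_8,\,q\bigr),\qquad q=e^{2\pi i\tau/p}.
\]
This uniformizes $\cX$ by the group $\Gamma$ of all $\mat abcd\in\Gamma_0(8)/\{\pm1\}$ with
$b\equiv0$ and $a\equiv\pm1\pmod p$.

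Fix an odd character $\chi$ modulo $p$, with $\chi(0)=0$, and a sign $\delta$. Put
$\psi=\chi\chi_{-4}$, an even primitive character modulo $4p$. This section, which is
independent of \eqref{eqn:main}, establishes the following.

\begin{prop}\label{prop:form}
There is a newform $f=\sum a_nq^n$ of weight $2$, character $\chi^2$ and level dividing
$8p$, such that $L(f,\ov\psi,s)=\sum\ov\psi(n)a_nn^{-s}$ is non-zero at $s=1$, and
\[
\omega=\sum_{n\text{ odd}}a_nq^n\,\frac{dq}q
\]
is a holomorphic differential on $\cX$ satisfying
\begin{equation}\label{eqn:eigen}
\langle j\rangle^*\omega=\ov\chi(j)^2\omega,\qquad W^*\omega=\delta\,\ov\chi(8)\,\omega .
\end{equation}
\end{prop}

\subsection{An elementary lemma}

The passage to polynomials in the next proof is in the spirit of Ash and Stevens
\cite{AS}.

\begin{lem}\label{lem:h}
No function $h:\F_p\to\CC$ satisfies both
\begin{align}
h(n)+h(n+1)&=\chi(2n+1)&&(n\in\F_p),\label{eqn:h1}\\
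h(n)&=\delta\,\chi(2n^2)\,h\bigl(-1/(2n)\bigr)&&(n\in\F_p^\times).\label{eqn:h2}
\end{align}
\end{lem}
\begin{proof}
As $p$ is odd, \eqref{eqn:h1} determines $h$, by
$2h(n)=\sum_{j=0}^{p-1}(-1)^j\chi(2n+2j+1)$. Since $-h(-n)$ also satisfies
\eqref{eqn:h1}, the function $h$ is odd. Thus $h(0)=0$ and $h(1)=1$.

Let $m$ be the order of $\chi$. If $m=p-1$ and $p=5$ or $7$, then $h(-1/2)$ equals
$\chi(3)-1=-1\pm i$ or $\chi(5)-\chi(3)+1=1\pm\sqrt{-3}$ respectively. But
\eqref{eqn:h2} at $n=1$ requires $|h(-1/2)|=1$.

In all other cases there is an integer $k$ with
\[
1<k\le(p-1)/2,\qquad \gcd(k,p-1)=(p-1)/m .
\]
Indeed, take $k=(p-1)/m$ if $m<p-1$, and otherwise use that $\varphi(p-1)>2$ for $p>7$.
Modulo a suitable prime of $\Z[\chi]$ above $p$ we then have $\chi(n)\equiv n^k$. So $h$
reduces to the unique polynomial $P\in\F_p[T]$ of degree $k$ with
\[
P(T)+P(T+1)=(2T+1)^k .
\]
By \eqref{eqn:h2} and $h(0)=0$, the polynomials $P(T)$ and $\delta(2T^2)^kP(-1/(2T))$
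agree on $\F_p$. Their degrees are at most $2k<p$, so they are equal. The second is
divisible by $T^k$, and $P(1)=1$, so $P=T^k$. Comparing coefficients of $T$ in the last
display now gives $k\equiv2k\pmod p$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:form}}

We follow Manin \cite{Man} in expressing the $L$-value as an integral over an explicit
cycle. The normalizer $N$ of $\Gamma_0(8)/\{\pm1\}$ in $\mathrm{PGL}_2^+(\mathbb R)$ is the
triangle group of type $(2,4,\infty)$ generated by
\[
U=\mat1{1/2}01,\qquad S=\mat0{-1}80,
\]
with defining relations $S^2=R^4=1$, where $R=US$. A fundamental domain is
$|\mathrm{Re}\,\tau|\le1/4$, $|\tau|^2\ge1/8$, and $R$ fixes its vertex $\tau_0=(1+i)/4$.
The subgroup $\Gamma_0(8)/\{\pm1\}$ is torsion-free of index $8$, and is the normal
closure of $U^2$. Hence there is a character $\eta$ of $N$, trivial on $\Gamma_0(8)$, with
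$\eta(U)=-1$ and $\eta(S)=\delta$.

Elements $\gamma=\mat ab**$ of $N$ lie in $\mathrm{PGL}_2(\Z[1/2])$, and may be reduced
modulo $p$. Put
\[
\xi(\gamma)=\eta(\gamma)\,\chi\!\left(\frac{a(a+4b)}{\det\gamma}\right).
\]
On the subgroup $N_0$ where $b\equiv0\pmod p$, the function $\xi$ is a character, trivial
on the normal subgroup $\Gamma$. As $R^2=\mat2{-1}8{-2}$ and $\chi$ is odd, we have
\begin{equation}\label{eqn:xi}
\xi(\beta\gamma)=\xi(\beta)\xi(\gamma),\qquad
\xi(\gamma R^2)=\xi(\gamma U^p)=-\xi(\gamma)\qquad(\beta\in N_0,\ \gamma\in N).
\end{equation}
Moreover $\xi(U^n)=(-1)^n\chi(2n+1)=\psi(2n+1)$ and $\xi(S)=0$.

Let $e$ be the vertical ray from $\tau_0$ to $\infty$. Its translates cut the half-plane
into translates of the quadrilateral with vertices $\tau_0$, $\infty$, $U^{-1}\tau_0$, $0$,
whose stabilizer is $\langle S\rangle$ and whose boundary is $(1+S)(1-U^{-1})e$. This gives
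a cell decomposition of $\cX(\CC)$, with edges indexed by $\Gamma\backslash N$ and faces by
$\Gamma\backslash N/\langle S\rangle$. Since $R^2$ fixes $\tau_0$ and $U^p$ fixes $\infty$,
it follows from \eqref{eqn:xi} that
\[
Z=\sum_{\gamma\in\Gamma\backslash N}\xi(\gamma)\,\gamma e
\]
is a cycle.

We claim that $Z$ is not a boundary. Otherwise there is a function
$\tilde h:\Gamma\backslash N\to\CC$ with
\[
\tilde h(\gamma S)=\tilde h(\gamma),\qquad \tilde h(\gamma)-\tilde h(\gamma U)=\xi(\gamma).
\]
After averaging over $N_0/\Gamma$, we may also assume that
$\tilde h(\beta\gamma)=\xi(\beta)\tilde h(\gamma)$ for $\beta\in N_0$. Then
$h(n)=(-1)^n\tilde h(U^n)$ has period $p$ and satisfies \eqref{eqn:h1}. If
$2mn\equiv-1\pmod p$, then
\[
\beta=U^nSU^{-m}=\mat{4n}{-2mn-1}{8}{-4m}\in N_0,\qquad
\xi(\beta)=(-1)^{m+n}\delta\,\chi(2n^2),
\]
and $\tilde h(U^n)=\tilde h(U^nS)=\xi(\beta)\tilde h(U^m)$ gives \eqref{eqn:h2}. This
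contradicts Lemma \ref{lem:h}, and the claim follows.

Hence $\int_Z\omega\ne0$ for some holomorphic or antiholomorphic differential $\omega$ on
$\cX$. As $\beta Z=\xi(\beta)^{-1}Z$ for $\beta\in N_0$, averaging allows us to assume that
\begin{equation}\label{eqn:beta}
\beta^*\omega=\xi(\beta)^{-1}\omega\qquad(\beta\in N_0).
\end{equation}
By \eqref{eqn:xi}, $2Z=\sum\xi(\gamma)\gamma(e-R^2e)$, and $e-R^2e$ is the vertical line from
$1/4$ to $\infty$. The cosets $N_0\backslash N$ are represented by $S$ and any $p$
consecutive powers of $U$. So $\int_Z\omega$ is a multiple of
\begin{equation}\label{eqn:birch}
\sum_{m\bmod 4p}\psi(m)\int_{m/4}^{\infty}\omega,
\end{equation}
which is therefore non-zero. The reflection $\tau\mapsto-\ov\tau$ inverts $U$ and commutes
with $S$, so it preserves the condition \eqref{eqn:beta}. It also preserves
\eqref{eqn:birch}, because $\psi$ is even. We may thus take $\omega=f_1\,dq/q$ to be
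holomorphic, and then \eqref{eqn:birch} is $L(f_1,\ov\psi,1)$ times a Gauss sum, up to
sign.

The map $\langle j\rangle$ is induced by any $\beta\in N_0\cap\Gamma_0(8)$ with
$a\equiv j\pmod p$, and here $\xi(\beta)=\chi(j)^2$. The map $W$ is induced by
$\beta=\mat8p{8c}{8d}\in\Gamma_0(8)S$, where $8d-pc=1$, and here $\xi(\beta)=\delta\chi(8)$.
So \eqref{eqn:beta} implies \eqref{eqn:eigen}. The first equation in \eqref{eqn:eigen} says
that $f_1$, as a function of $\tau/p$, belongs to $S_2(8p,\chi^2)$. Taking $\beta=U^p$ shows
that $f_1$ involves only odd powers of $q$.

The forms which satisfy \eqref{eqn:eigen} and involve only odd powers of $q$ make up a space
stable under the Hecke operators of index prime to $2p$. We may therefore choose $f_1$ in
this space to be an eigenform for these operators, still with $L(f_1,\ov\psi,1)\neq0$. The
associated newform $f$ has level divisible by $p$, since $X_0(8)$ has genus $0$. Thus $f_1$
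is a linear combination of the forms $f(q^{2^i})$, and so is a multiple of the odd part of
$f$. As $\psi$ vanishes on even integers, the proposition follows. \qed

%------------------------------------------
\section{Arithmetic information from modular Jacobians}\label{sec:end}
%------------------------------------------

We return to \eqref{eqn:main}, and take $Q$ and $\delta$ from Proposition \ref{prop:Q}. Let
$\ell$ be a prime factor of $x$. It is odd, and splits in $K$ by Lemma \ref{lem:descent}.
Fix an isomorphism $\CC\cong\ov\Q_\ell$ under which $\ord_\ell\ov r>0$. Then
$\ord_\ell r=0$ and $\ord_\ell\ov r=p\ord_\ell x$.

\subsection{An $\ell$-adic relation}

Let $\chi$ be any odd character modulo $p$, and let $f$ and $\omega$ be as in Proposition
\ref{prop:form}. Write $J$ for the Jacobian of $\cX$, and
$\log_\omega:J(\ov\Q_\ell)\to\ov\Q_\ell$ for the homomorphism obtained by pairing the
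$\ell$-adic logarithm with $\omega$. We appeal to the following theorem \cite{KL}; for the
unconditional form, see also \cite[Corollary 14.3]{Kato}.

\begin{thm}[Kolyvagin and Logachev]\label{thm:KL}
Let $g$ be a newform of weight $2$ and trivial character, and $A_g/\Q$ the associated
abelian variety. If $L(g,1)\ne0$, then $A_g(\Q)$ is finite.
\end{thm}

\begin{lem}\label{lem:rank}
Let $M=\Q(\mu_{4p})$ and $G=\Gal(M/\Q)$. Then
\[
\Lambda(P):=\sum_{\sigma\in G}\psi(\sigma)\log_\omega(\sigma P)=0\qquad
\text{for all }P\in J(M).
\]
\end{lem}
\begin{proof}
The newform $g$ attached to $f\otimes\ov\psi$ has trivial character. Also $L(g,1)\ne0$,
since $L(f,\ov\psi,s)$ is $L(g,s)$ with the Euler factors at $2$ and $p$ removed. So
$A_g(\Q)$ is finite.

For primes $n\nmid2p$, let $T_n$ be the correspondence sending a triple to the sum of its
quotients by the subgroups of order $n$. On $q$-expansions one finds
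$T_n^*\omega=\ov\chi(n)^2a_n\omega$. Let $\mathbb T\subset\mathrm{End}\,J$ be generated by
the $T_n$ and $\langle n\rangle$. The ring $\mathbb T[G]$ acts on $B=\Res_{M/\Q}J$, and on
$B(\Q)=J(M)$ we have $\Lambda(\alpha P)=\pi(\alpha)\Lambda(P)$, where
$\pi:\mathbb T[G]\to\CC$ is the homomorphism with
\[
\pi(\sigma)=\ov\psi(\sigma),\qquad\pi(\langle n\rangle)=\ov\chi(n)^2,\qquad
\pi(T_n)=\ov\chi(n)^2a_n .
\]
Thus $\Lambda$ factors through $B'(\Q)\otimes\Q$, where $B'=B/(\ker\pi)B$.

By Eichler--Shimura theory, the Tate module of $J$ is, over $\ov\Q_\ell$, a sum of
two-dimensional representations, on which Frobenius at $n$ has trace $T_n$ and determinant
$n\langle n\rangle$. The $\pi$-eigenspace for $B$ is the twist by $\psi$ of the
$\pi|_{\mathbb T}$-eigenspace for $J$. On its constituents the trace is therefore
$\psi(n)\ov\chi(n)^2a_n=\ov\psi(n)a_n$ and the determinant is $n$, as for $g$. The same
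applies to the conjugates of $\pi$ and $g$. By Faltings' isogeny theorem, $B'$ is isogenous
to a power of $A_g$. Hence $B'(\Q)$ is finite and $\Lambda=0$.
\end{proof}

For $P\in\cX(\ov\Q_\ell)$, put $\cL(P)=\log_\omega(P-c)$, where $c$ is a cusp. By the
Manin--Drinfeld theorem, the choice of $c$ is immaterial. For non-zero $v\in E[p]$, let
$P_v=(E,C,v)\in\cX(\ov\Q)$. By \eqref{eqn:eigen}, the product $\chi(Q(v))\cL(P_v)$ depends
only on the line spanned by $v$.

\begin{prop}\label{prop:relation}
As $v$ runs over generators of the $p+1$ lines in $E[p]$, we have
\begin{equation}\label{eqn:relation}
\sum_v\chi(Q(v))\,\cL(P_v)=0 .
\end{equation}
\end{prop}
\begin{proof}
Consider $D=\sum_{v\ne0}\chi(Q(v))P_v$. It has degree $0$, since a non-degenerate binary
form takes all non-zero values equally often. We regard it as an element of
$J(\ov\Q)\otimes\CC$, with $G_\Q$ acting on the first factor, and extend $\log_\omega$ and
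$\Lambda$ linearly.

If $\sigma\in G_K$, then $\sigma P_v=P_{\tilde\sigma v}$. If $\sigma\notin G_K$, then, as
$\ov C=\ker\ov\lambda=\lambda(E[8])$,
\[
\sigma P_v=(\ov E,\ov C,\lambda\tilde\sigma v)=WP_{\tilde\sigma v}.
\]
Since $\chi$ is odd, \eqref{eqn:Q} now shows that $\psi(\sigma)\sigma D$ equals $D$ in the
first case, and $\delta\chi(8)WD$ in the second. Hence $D'=D+\delta\chi(8)WD$ satisfies
$\psi(\sigma)\sigma D'=D'$ for all $\sigma\in G_\Q$. In particular $D'\in J(M)\otimes\CC$.
By Lemma \ref{lem:rank} and \eqref{eqn:eigen},
\[
0=\Lambda(D')=\#G\cdot\log_\omega D'=2\,\#G\cdot\log_\omega D ,
\]
and $\log_\omega D$ is $p-1$ times the sum in \eqref{eqn:relation}.
\end{proof}

\subsection{Handling the primes $p\ge5$}

By \eqref{eqn:E}, the curves $E$ and $\ov E$ become Tate curves over $\ov\Q_\ell$, with
periods of valuation $p\ord_\ell x$ and $8p\ord_\ell x$. Dividing by $C$ multiplies the
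valuation of the period by $\#(C\cap\mu_8)^2/8$, so $C=\mu_8$. Let $t$ be a $p$-th root of
the period of $E$ and $\zeta$ a primitive $p$-th root of unity. Then
\[
(E,C)\cong(\Gm/t^{p\Z},\mu_8),\qquad\ord_\ell t=\ord_\ell x\ge1,
\]
and the lines in $E[p]$ are generated by $\zeta$ and the $\zeta^bt$, for $b\in\F_p$. As
$\ell$ is odd,
\begin{equation}\label{eqn:small}
\ord_\ell(t^n/n)>\ord_\ell t\qquad(n\ge2).
\end{equation}

The map $q\mapsto(\Gm/q^{p\Z},\mu_8,q)$ is analytic on the open unit disc, and sends $0$ to
a cusp. On an open disc, an abelian integral is computed by integrating term by term,
whatever the reduction of the curve (see \cite[\S3]{KRZ}). Therefore
\begin{equation}\label{eqn:series}
\cL(P_{\zeta^bt})=\sum_{n\text{ odd}}\frac{a_n}{n}\,\zeta^{bn}t^n ,
\end{equation}
where the $a_n$ are algebraic integers and $a_1=1$. Such expansions replace Mazur's formal
immersions, as in \cite{Ba}. There are two cases.

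\smallskip
(a) \emph{Suppose that $Q(\zeta)=0$.} Then $Q$ has a second isotropic line, and we choose
$t$ on it. Thus $Q(\zeta^bt)=db$ for some $d\in\F_p^\times$. By \eqref{eqn:series}, relation
\eqref{eqn:relation} reads
\[
\chi(d)\Bigl(\sum_{b}\chi(b)\zeta^b\Bigr)\sum_{n\text{ odd}}\ov\chi(n)\frac{a_n}{n}\,t^n=0 .
\]
The Gauss sum is non-zero, and so is the series, by \eqref{eqn:small}. This is a
contradiction.

\smallskip
(b) \emph{Suppose that $Q(\zeta)\ne0$.} Choose $t$ orthogonal to $\zeta$, and scale $Q$ so
that $Q(\zeta^bt)=1+db^2$ with $d\in\F_p^\times$. The decomposition group at $\ell$ lies in
$G_K$ and acts on $\mu_p\subset E[p]$ by $\pm\kappa$. Taking $v=\zeta$ in \eqref{eqn:Q}, we
see that $\kappa=\chi_{-4}$ on this group. So $\ell\neq p$ and $\ell\equiv\pm1\pmod p$,
whence $\ell>p$.

In particular $\cX$ has good reduction at $\ell$. By the $q$-expansion principle
\cite[\S1.6]{Katz}, the expansion $\sum a_n'q^n\,dq/q$ of $\omega$ along
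$q\mapsto(\Gm/q^\Z,\mu_8,\zeta)$ is then also $\ell$-integral. Hence
$\cL(P_\zeta)=\sum_{n\geq 1} a_n't^{pn}/n$ has larger valuation than $t$. Dividing
\eqref{eqn:relation} by $t$, and using \eqref{eqn:small} and \eqref{eqn:series}, we find that
\[
\sum_{b\in\F_p}\chi(1+db^2)\,\zeta^b\equiv0
\]
modulo the maximal ideal of $\ov\Z_\ell$. This holds for every odd $\chi$. Summing over
these characters, and dividing by the unit $(p-1)/2$, gives
\[
1-\sum_{b\,:\,db^2=-2}\zeta^b\equiv0 .
\]
The left side is either $1$ or
$1-\zeta^b-\zeta^{-b}=-\zeta^{-b}(1+\zeta^{3b})/(1+\zeta^b)$ with $b\ne0$. As $p>3$, it is a
unit, and we again have a contradiction.

\subsection{Handling the prime $p=3$}\label{sub:three}

Here we use an elliptic quotient noted in \cite[\S6.2.1]{BDMS}. If $x^6+6x^3+1=8y^2$ and
$x\ne1$, then
\[
(X,Y)=\left(6+\frac{16x}{(x-1)^2},\;\frac{64y}{(x-1)^3}\right)
\]
is an affine rational point on $Y^2=X^3+84X-208$. This is the curve {\tt 1728j1} of
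Cremona's tables \cite{Cr}, which has rank $0$ and trivial torsion. The proof of Theorem
\ref{main} is complete. \qed

%------------------------------------------
\section{A further application}
%------------------------------------------

The rational points on the curves $x^{2p}+6x^p+1=8y^2$ are found in \cite[\S6.2.1]{BDMS} for
$p=3$ and $5$, and larger $p$ are left open. Our argument covers them too.

\begin{thm}
For every odd prime $p$, the only rational solutions of $x^{2p}+6x^p+1=8y^2$ are
$(x,y)=(1,\pm1)$.
\end{thm}
\begin{proof}
By \S\ref{sub:three} we may take $p\ge5$. Comparing valuations shows that
$x\in\Z_2^\times$ and $y\in\Z_2$, and clearly $x\ne-1$. If $x\ne1$, the symmetry
$(x,y)\mapsto(1/x,y/x^p)$ lets us assume that a prime $\ell$ divides the numerator of $x$.
Lemmas \ref{lem:descent} and \ref{lem:tate} hold as before, locally at each prime not
dividing the denominator. At a prime of $K$ dividing the denominator, $1+r$ and $1+\ov r$
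have valuations $\pm p\ord x$, since their product is $2$ and their sum is $x^p+3$. If
$\ord(1+r)>0$, then $F$ has multiplicative reduction with $\ord\Delta=2\ord(1+r)$.
Otherwise the model $Y^2=X(X+1)(X+r^{-2})$ of $F$ has multiplicative reduction with
$\ord\Delta=-4\ord(1+r)$. So Lemma \ref{lem:tate} remains true, and the rest of the proof is
unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Ash and G. Stevens, \emph{Modular forms in characteristic $\ell$ and special
values of their $L$-functions}, Duke Math. J. \textbf{53} (1986), 849--868.

\bibitem{Ba} M. Baker, \emph{Kamienny's criterion and the method of Coleman and Chabauty},
Proc. Amer. Math. Soc. \textbf{127} (1999), 2851--2856.

\bibitem{BD} F. Bars and L. Dieulefait, \emph{Galois actions on $\Q$-curves and winding
quotients}, arXiv:math/0312049.

\bibitem{Be} M. A. Bennett, \emph{Integral points on congruent number curves}, Int. J. Number
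Theory \textbf{9} (2013), 1619--1640.

\bibitem{BDMS} M. A. Bennett, S. R. Dahmen, M. Mignotte and S. Siksek, \emph{Shifted powers in
binary recurrence sequences}, arXiv:1408.1710.

\bibitem{BPS} M. A. Bennett, V. Patel and S. Siksek, \emph{Shifted powers in Lucas--Lehmer
sequences}, arXiv:1811.10889.

\bibitem{CO} H. Cohen and J. Oesterl\'e, \emph{Dimensions des espaces de formes modulaires},
Lecture Notes in Math. \textbf{627}, Springer, 1977, 69--78.

\bibitem{Cr} J. E. Cremona, \emph{Elliptic curve data}, available through the LMFDB,
\url{https://www.lmfdb.org}.

\bibitem{DM} H. Darmon and L. Merel, \emph{Winding quotients and some variants of Fermat's
Last Theorem}, J. Reine Angew. Math. \textbf{490} (1997), 81--100.

\bibitem{El} J. S. Ellenberg, \emph{Galois representations attached to $\Q$-curves and the
generalized Fermat equation $A^4+B^2=C^p$}, Amer. J. Math. \textbf{126} (2004), 763--787.

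\bibitem{FS} N. Freitas and S. Siksek, \emph{Criteria for irreducibility of mod $p$
representations of Frey curves}, J. Th\'eor. Nombres Bordeaux \textbf{27} (2015), 67--76.

\bibitem{Kato} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular
forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem{KRZ} E. Katz, J. Rabinoff and D. Zureick-Brown, \emph{Uniform bounds for the number
of rational points on curves of small Mordell--Weil rank}, Duke Math. J. \textbf{165} (2016),
3189--3240.

\bibitem{Katz} N. M. Katz, \emph{$p$-adic properties of modular schemes and modular forms},
Lecture Notes in Math. \textbf{350}, Springer, 1973, 69--190.

\bibitem{KW} C. Khare and J.-P. Wintenberger, \emph{Serre's modularity conjecture (I), (II)},
Invent. Math. \textbf{178} (2009), 485--504, 505--586.

\bibitem{KL} V. A. Kolyvagin and D. Yu. Logachev, \emph{Finiteness of the Shafarevich--Tate
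group and the group of rational points for some modular abelian varieties}, Leningrad Math. J.
\textbf{1} (1990), 1229--1253.

\bibitem{Man} Yu. I. Manin, \emph{Parabolic points and zeta functions of modular curves}, Izv.
Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 19--66.

\bibitem{Maz} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44}
(1978), 129--162.

\bibitem{PV} A. Pacetti and L. Villagra Torcomian, \emph{$\Q$-curves, Hecke characters and
some Diophantine equations II}, arXiv:2103.06965.

\bibitem{Ri} K. A. Ribet, \emph{Abelian varieties over $\Q$ and modular forms},
arXiv:alg-geom/9208002.

\bibitem{Se72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des
courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem{Se87} J.-P. Serre, \emph{Sur les repr\'esentations modulaires de degr\'e $2$ de
$\Gal(\ov\Q/\Q)$}, Duke Math. J. \textbf{54} (1987), 179--230.

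\bibitem{ShSt} T. N. Shorey and C. L. Stewart, \emph{Pure powers in recurrence sequences and
some related Diophantine equations}, J. Number Theory \textbf{27} (1987), 324--352.

\end{thebibliography}

\end{document}
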